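# ALMOST SURE BLOW-UP FOR STOCHASTIC EULER EQUATIONS IN A TETRAHEDRON

Claude

*Autonomous unpublished manuscript*

We study the three-dimensional incompressible Euler equation with transport and additive noise,
$$\partial_t u=-(u,\nabla)u-\nabla p+\sum_k[-(\sigma_k,\nabla)u-\nabla p_k+g_k]\circ\dot W^k,\qquad \operatorname{div}u=0,$$
in a regular tetrahedron with impermeable faces. The equation is shown to be locally well posed in $C^{1,\alpha}$. If one additive mode has a nonzero gradient at a vertex, then every classical solution blows up almost surely, and its lifetime has an exponential tail uniformly in the initial data. The noise may be nondegenerate, and no symmetry is imposed. For pure transport noise of any intensity, blow-up is almost sure for an open dense set of data.

**1. Introduction.** Let $D\subset\mathbf R^3$ be an open regular tetrahedron with unit edges. The subject of this paper is the lifetime of classical solutions of
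$$\begin{aligned}\partial_t u&=-(u,\nabla)u-\nabla p_0+B_0u+g_0+\sum_{k\ge1}[-(\sigma_k,\nabla)u-\nabla p_k+B_ku+g_k]\circ\dot W^k,\\ u(0)&=u_0,\qquad \operatorname{div}u=0\ \text{ in }D,\qquad u\cdot n=0\ \text{ on }\partial D.\end{aligned}\tag{1.1}$$
The $W^k$ are independent Brownian motions, and the noise is of Stratonovich type. The vector fields $\sigma_k$ describe random transport, the fields $g_k$ describe forcing, and the matrices $B_k$ allow for friction and multiplicative noise. We use the formulation of [21], in which the pressure has a martingale part and both parts are removed by the Helmholtz projection.

Whether noise can prevent singularities in three-dimensional incompressible flow is a basic question of stochastic fluid mechanics (see [13]). Local well-posedness of stochastic Euler equations is known in smooth geometries (see, e.g., [7, 16, 20]), and there are several results in favor of regularization.

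- Strong linear multiplicative Itô noise gives global Euler solutions with high probability [16].
- A noise that grows with a norm of the solution gives them almost surely [3].
- Suitable transport noise controls blow-up in the Navier–Stokes equation with high probability [1, 14], and a modified transport noise delays it for the Euler equation [18].

In the opposite direction, we know of no proof of blow-up for the three-dimensional incompressible Euler equation with nondegenerate additive noise, or with transport noise that cannot be removed by a change of variables. Deterministic singularities such as those of [6, 11] are constructed within symmetry classes, which a general noise does not preserve.

Our aim is to settle the question for the domain $D$. There, neither additive nor transport noise prevents blow-up, and additive noise produces it from every initial state, including rest.

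In Section 2 we state the results and construct local solutions. In Section 3 we show that the velocity gradient at a vertex, represented by one complex number $z$, solves a closed stochastic differential equation with leading drift $\bar z^2$. We then prove that this diffusion explodes. The Appendix contains the elliptic estimates.

The closest earlier work is that of Elgindi and Jeong [12], who proved blow-up for the deterministic equation in the cone $x_1>x_2>x_3>0$. The idea that a corner reduces the dynamics to a closed quadratic system is theirs. Without noise, our vertex equation is the restricted Euler system of Vieillefosse [26], and Theorem 2.3(a) is a counterpart of [12] in a bounded domain. The use of noise to steer a solution into a blow-up region appears in [9] for the Schrödinger equation.

The new points are the local theory for (1.1) in a polyhedron, the closure at a vertex in the presence of the martingale pressure and the Itô correction, and the almost sure statements. The last of these do not follow from deterministic explosion: the similar system $\dot z=z^2$ is stabilized by additive noise [17].

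The vertices are essential to the proof. We obtain nothing for smooth domains, for the torus or for positive viscosity. Nor do we claim that the first singularity occurs at a vertex.

We finish with notation. Fix $0<\alpha\le1/2$. The norms of $L_2$, $L_\infty$, $C^\alpha(\bar D)$ and $C^{1,\alpha}(\bar D)$ are $|\cdot|_2$, $|\cdot|_\infty$, $|\cdot|_\alpha$ and $|\cdot|_{1,\alpha}$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L_2$. The Jacobian matrix of $w$ is $\nabla w$. For a matrix $A$, we write $\operatorname{rot}A$ for the curl of the field $y\mapsto Ay$.

A continuous field is *tangent* if its normal component vanishes on each closed face. The tangent fields in $C^{1,\alpha}(\bar D)$ form the space $\mathbb X$. A field $w\in L_2$ is *weakly tangent* if $\operatorname{div}w\in L_2$ and
$$\langle w,\nabla\varphi\rangle=-\langle\operatorname{div}w,\varphi\rangle\qquad\text{for all }\varphi\in C_0^\infty(\mathbf R^3).$$
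Let $\mathbb H$ be the space of weakly tangent divergence-free fields. Its orthogonal complement consists of the gradients of $H^1$ functions. We denote by $\mathcal S$ the orthogonal projection onto $\mathbb H$, and put $\mathbb V=\mathbb H\cap H^1$.

A tangent $C^1$ field $w$ is parallel to each edge along that edge. At a vertex $o$, therefore, $w(o)=0$, and the three edge directions are eigenvectors of $\nabla w(o)$.

## 2. Euler equation in a tetrahedron.

2.1. *Assumptions and main results.* The following conditions are in force throughout.

(A1) The fields $\sigma_k$, $k\ge1$, and $g_k$, $k\ge0$, are tangent and divergence-free. These fields and the matrices $B_k$ depend only on $x$. Their $C^6(\bar D)$ norms are at most $c_k$, where $c_k>0$ and $\sum_kc_k<\infty$.

(A2) At each vertex, each $B_k$ is a multiple of the identity.

Lie transport noise [7] corresponds to $B_k=-(\nabla\sigma_k)^T$. It satisfies (A2) when $\nabla\sigma_k$ vanishes at the vertices. No such restriction is placed on $\sigma_k$ when $B_k=0$.

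For $k\ge1$, set
$$\mathcal T_k(u)=\mathcal S[-(\sigma_k,\nabla)u+B_ku+g_k],\qquad \phi_k=(\sigma_k,\nabla)\phi+B_k^T\phi .$$
The initial value $u_0$ is deterministic, and the filtration satisfies the usual conditions.

DEFINITION 2.1. A *classical solution* is a pair $(u,\tau)$, where $\tau>0$ is a stopping time and $u$ is an adapted process of tangent divergence-free fields, continuous from $[0,\tau)$ to $C^1(\bar D)$. We require that $u(0)=u_0$ and that, for each $\phi\in\mathbb V$, on $[0,\tau)$,
$$\begin{aligned}d\langle u,\phi\rangle={}&\Big[\langle-(u,\nabla)u+B_0u+g_0,\phi\rangle+\tfrac12\sum_{k\ge1}\langle\mathcal T_k(u),\phi_k\rangle\Big]dt\\&+\sum_{k\ge1}\langle\mathcal T_k(u),\phi\rangle\,dW^k .\end{aligned}\tag{2.1}$$

Equation (2.1) is the Itô form of (1.1). Its integrals are defined by stopping when the $C^1$ norm reaches a given level.

THEOREM 2.1. *Let $u_0\in\mathbb X$ be divergence-free. There is a classical solution $(u,\tau)$ such that $|u(t)|_{1,\alpha}$ is locally bounded on $[0,\tau)$ and*
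$$\lim_{t\uparrow\tau}|u(t)|_{1,\alpha}=\infty\qquad\text{a.s. on }\{\tau<\infty\}.$$
*Every classical solution $(u',\tau')$ with the same data equals $u$ before $\tau\wedge\tau'$. If the noise is additive, that is, $\sigma_k=0$ and $B_k=0$ for $k\ge1$, then also*
$$\int_0^\tau|\operatorname{curl}u(t)|_\infty\,dt=\infty\qquad\text{a.s. on }\{\tau<\infty\}.\tag{2.2}$$

The next two theorems apply to all classical solutions, so they exclude global continuation even in $C^1$.

THEOREM 2.2. *Suppose that, for some vertex $o$ and some $k\ge1$,*
$$\nabla g_k(o)\ne0,\qquad\nabla\sigma_k(o)=0,\qquad B_k(o)=0 .$$
*Then there are $C,c>0$, independent of $u_0$, such that every classical solution satisfies*
$$\mathbf P(\tau>t)\le Ce^{-ct},\qquad t\ge0 .$$

THEOREM 2.3. *Suppose that, for some vertex $o$, $\nabla g_k(o)=0$ and $B_k(o)=0$ for all $k\ge0$.*

(a) *If the smallest eigenvalue of $\nabla u_0(o)$ is simple, then every classical solution has $\tau<\infty$ a.s.*

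(b) *Suppose that $\nabla u_0(o)\neq0$ and that two of the matrices $\nabla\sigma_k(o)$ are linearly independent. If all $\sigma_k$ are multiplied by $L\ge2$, then every classical solution satisfies $\mathbf E\tau\le CL^{-2}\log L$, with $C$ independent of $L$.*

REMARK 2.1. Let $y_0,\dots,y_3$ be barycentric coordinates with $y_0(o)=1$, and let $e_1,e_2,e_3$ be the corresponding edge vectors issuing from $o$. If $\lambda_1+\lambda_2+\lambda_3=0$, the polynomial field
$$\sum_{i=1}^3y_i\Big[\lambda_iy_0+\tfrac13\sum_{j=1}^3(\lambda_j-\lambda_i)y_j\Big]e_i$$
is tangent and divergence-free, and its gradient at $o$ has eigenvalues $\lambda_i$. Hence the condition on $u_0$ in Theorem 2.3(a) is open and dense. In Theorem 2.2, one may take such a field as one mode and let the other $g_k$ span a dense subspace of $\mathbb H$.

COROLLARY 2.4. *Let $g_0=0$ and all $B_k=0$. Let the additive and transport noises be independent, in the sense that $\sigma_k=0$ or $g_k=0$ for each $k$. If the smallest eigenvalue of $\nabla u_0$ is simple at some vertex, then $\tau<\infty$ a.s.*

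Indeed, either Theorem 2.2 or Theorem 2.3(a) applies at that vertex.

2.2. *Pressure terms and pathwise uniqueness.* Let $u$ be a tangent $C^1$ field, not necessarily divergence-free, and put $\sigma_0=u$. For $k\ge0$, the Lax–Milgram theorem gives a unique $\nabla p_k\in L_2$ such that
$$w_k(u)=B_ku+g_k-\nabla p_k$$
is weakly tangent and
$$\operatorname{div}w_k=\operatorname{tr}(\nabla u\nabla\sigma_k)-m_k,\qquad\operatorname{curl}w_k=\operatorname{curl}(B_ku+g_k).\tag{2.3}$$
Here $m_k$ is the mean of $\operatorname{tr}(\nabla u\nabla\sigma_k)$ over $D$.

LEMMA 2.5. (a) *If $a,b$ are tangent divergence-free $C^1$ fields, then $(a,\nabla)b$ is weakly tangent, with divergence $\operatorname{tr}(\nabla a\nabla b)$. Consequently $(a,\nabla)b-(b,\nabla)a\in\mathbb H$. Also, if $\operatorname{div}u=0$, then $m_k=0$ and*
$$\mathcal T_k(u)=w_k(u)-(\sigma_k,\nabla)u,\qquad k\ge1.\tag{2.4}$$

(b) *If $u\in\mathbb X$, then $w_k(u)\in\mathbb X$.*

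PROOF. For $C^1$ fields $b,h$,
$$\int_D[\operatorname{tr}(\nabla b\nabla h)-\operatorname{div}b\operatorname{div}h]\,dx=\int_{\partial D}[n\cdot(h,\nabla)b-(n\cdot h)\operatorname{div}b]\,dS .$$
This is the divergence theorem when $b$ is smooth, and it extends by approximation in $C^1$. If both fields are tangent, the right side vanishes, because $n$ is constant on each face. Taking $h=\varphi a$ proves the first assertion of (a). It follows that $m_k=0$ and that the right side of (2.4) belongs to $\mathbb H$. It differs from $-(\sigma_k,\nabla)u+B_ku+g_k$ by a gradient, which proves (2.4).

At a vertex $o$, write $B_k(o)=a_kI$. Since $u(o)=0$, the matrix
$$a_k\nabla u(o)+\nabla g_k(o)+\tfrac13\operatorname{div}w_k(o)\,I\tag{2.5}$$
defines a linear field that is tangent to the three faces at $o$ and has the same divergence and curl as $w_k$ at $o$. Part (b) now follows from Proposition A.2(a). □

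PROPOSITION 2.6. *Two classical solutions with the same initial value coincide as long as both exist.*

PROOF. Let $w=u-u'$ and $h_k=\mathcal T_k(u)-\mathcal T_k(u')$. Stop when either solution ends or its $C^1$ norm reaches $n$. Before that time, $w$ is bounded in $\mathbb V$ and its drift is bounded in $\mathbb V'$. The Itô formula for the squared norm in the triple $\mathbb V\subset\mathbb H\subset\mathbb V'$ (see [19]) therefore applies. Since $|h_k|_2^2=\langle h_k,-(\sigma_k,\nabla)w+B_kw\rangle$, it gives
$$\begin{aligned}d|w|_2^2={}&\Big[2\langle B_0w-(w,\nabla)u,w\rangle+\sum_{k\ge1}\langle h_k,(B_k+B_k^T)w\rangle\Big]dt\\&+2\sum_{k\ge1}\langle B_kw,w\rangle\,dW^k .\end{aligned}$$
By Lemma 2.5(a),
$$h_k=-(\sigma_k,\nabla)w+(I-\mathcal S)(w,\nabla)\sigma_k+\mathcal SB_kw .$$
For a symmetric matrix function $Q$, integration by parts gives
$$2\langle(\sigma_k,\nabla)w,Qw\rangle=-\langle w,[(\sigma_k,\nabla)Q]w\rangle .$$
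Thus the $k$th term of the sum in the drift is at most $Cc_k^2|w|_2^2$, and the whole drift is at most $C_n|w|_2^2$. Gronwall's inequality completes the proof. □

2.3. *Existence of local solutions.*

2.3.1. *The Lagrangian vector fields.* Following Ebin and Marsden [10], we remove the loss of derivatives by passing to Lagrangian variables. For additive noise on smooth manifolds this was done in [20].

Let $\mathbb G$ be the group of $C^{1,\alpha}$ diffeomorphisms of $\bar D$ that map each face onto itself. It lies in the affine space $\mathrm{id}+\mathbb X$. It contains $\eta=\mathrm{id}+\xi$ whenever $\xi\in\mathbb X$ has Lipschitz constant less than $1/2$. To see this, let $d_j$ be the signed distance to the plane of the $j$th face, positive in $D$. On $\bar D$ it equals the distance to the face itself, so
$$\tfrac12d_j\le d_j\circ\eta\le\tfrac32d_j .$$
The map $\eta:D\to D$ is therefore bi-Lipschitz, open and proper, and hence onto.

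For $Y=(\eta,v)\in\mathbb G\times\mathbb X$, put $u=v\circ\eta^{-1}$ and
$$F_k(Y)=(\sigma_k\circ\eta,\ w_k(u)\circ\eta),\qquad k\ge0 .$$
Note that $\sigma_0\circ\eta=v$. Right composition with $\psi\in\mathbb G$ is a bounded linear isomorphism of $C^{1,\alpha}$ that preserves $\mathbb X$, and
$$F_k(\eta\circ\psi,v\circ\psi)=F_k(\eta,v)\circ\psi .\tag{2.6}$$
In particular, $\mathbb G$ is open in $\mathrm{id}+\mathbb X$, and it suffices to study $F_k$ near $\eta=\mathrm{id}$.

LEMMA 2.7. *Let $y$ range over an open subset of a Banach space. Let $\Lambda(y)$ be bounded operators between two Banach spaces, with $\|\Lambda(y)q\|\ge\delta\|q\|$ for a fixed $\delta>0$. Suppose that $\Lambda(y)q(y)=b(y)$. If $\Lambda$ and $b$ are of class $C_b^m$, then so is $q$, and $\|q\|_{C_b^m}\le C(\Lambda,m)\|b\|_{C^m_b}$.*

PROOF. The identity
$$\Lambda(y)[q(y+h)-q(y)]=b(y+h)-b(y)-[\Lambda(y+h)-\Lambda(y)]q(y+h)$$
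proves the case $m=0$. For $m\ge1$, its right side equals $T(y)h+o(\|h\|)$, where
$$T(y)h=b'(y)h-(\Lambda'(y)h)q(y).$$
The range of $\Lambda(y)$ is closed, so it contains $T(y)h$. Hence $q$ is differentiable and $\Lambda(y)\circ q'(y)=T(y)$. By induction, $q$ and $T$ are of class $C_b^{m-1}$. Left composition with $\Lambda(y)$ is bounded below by $\delta$, so the induction hypothesis also applies to the equation for $q'$. □

LEMMA 2.8. *On the set $\{|\eta-\mathrm{id}|_{1,\alpha}<1/2,\ |v|_{1,\alpha}<n\}$, the map $F_k$ is of class $C_b^3$, with norm at most $C_nc_k$.*

PROOF. The matrix $J=(\nabla\eta)^{-1}$ is a smooth function of $\eta$ with values in the Banach algebra $C^\alpha$, and its derivatives are bounded on this set. By Taylor's formula, for $h\in C^6(\bar D)$ the map $\eta\mapsto h\circ\eta\in C^{1,\alpha}$ has $C_b^3$ norm at most $C\|h\|_{C^6}$. This handles the first component of $F_k$.

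Define $\Lambda(\eta):\mathbb X\times\mathbf R\to C^\alpha$ by
$$\Lambda(\eta)(q,m)=\big(\operatorname{tr}(\nabla q\,J)+m,\ \operatorname{rot}(\nabla q\,J)\big).$$
With $w=q\circ\eta^{-1}$, this equals $(\operatorname{div}w+m,\operatorname{curl}w)\circ\eta$. Since $\operatorname{div}w$ has mean zero, Proposition A.2(a) shows that $\Lambda(\eta)$ is uniformly bounded below. By (2.3),
$$\Lambda(\eta)(w_k\circ\eta,m_k)=\Big(\operatorname{tr}\big(\nabla v\,J\,\nabla(\sigma_k\circ\eta)\,J\big),\ \operatorname{rot}\big(\nabla[(B_k\circ\eta)v+g_k\circ\eta]\,J\big)\Big).$$
The right side has $C_b^3$ norm at most $C_nc_k$, so Lemma 2.7 applies. □

2.3.2. *Construction of the solution.* We solve the Lagrangian equation pathwise, which avoids Itô integration in Hölder spaces. Put $W^0_t=t$ and
$$\mathbb W^{jk}_{s,t}=\int_s^t(W^j_r-W^j_s)\circ dW_r^k .$$
On a bounded interval, the expected $2/5$-Hölder norm of $W^k$ and the expected $4/5$-Hölder norm of $\mathbb W^{jk}$ are bounded uniformly in $j,k$. The projective tensor square of $\ell_1$ is $\ell_1(\mathbf N^2)$. Hence $(c_kW^k,c_jc_k\mathbb W^{jk})$ is a.s. a geometric rough path over $\ell_1$, and is the limit of its finite-dimensional truncations. By Lemma 2.8 and (2.6), the fields $F_k/c_k$ define a locally $C_b^3$ map into the bounded operators from $\ell_1$ to $\mathbb X^2$.

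We use the local existence theorem for rough differential equations in Banach spaces ([15], Chapter 8). If the coefficient is $C_b^3$ on a ball about the initial point, there is a unique solution in that ball for a short time. This time is bounded below in terms of the radius, the $C^3_b$ norm and the norm of the rough path. The solution depends continuously on the initial point and on the rough path. The fixed point proof evaluates the coefficient only on the ball, so no cutoff is needed.

It follows that
$$dY=\sum_{k\ge0}F_k(Y)\circ dW^k,\qquad Y(0)=(\mathrm{id},u_0),\tag{2.7}$$
has a maximal solution in $\mathbb G\times\mathbb X$, defined on an interval $[0,\tau)$. By continuous dependence, $\tau$ is a stopping time and $Y$ is adapted.

Let $\Psi$ be a real $C^3$ function, and write $F_k\Psi$ for its derivative along $F_k$. Locally on $[0,\tau)$,
$$\Psi(Y_t)-\Psi(Y_s)=\sum_kF_k\Psi(Y_s)(W^k_t-W^k_s)+\sum_{j,k}F_jF_k\Psi(Y_s)\mathbb W^{jk}_{s,t}+O(|t-s|^{6/5}).$$
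After stopping, the coefficients are bounded by $Cc_k$ and $Cc_jc_k$, respectively. For $j,k\ge1$, the variable $\mathbb W^{jk}_{s,t}-\frac12\delta_{jk}(t-s)$ is centered, is independent of the past, and has variance $O(|t-s|^2)$. The iterated integrals with a zero index are $O(|t-s|^{3/2})$ in $L_2(\mathbf P)$. Summing over partitions with mesh tending to zero, we obtain the Itô equation
$$d\Psi(Y)=\Big[F_0\Psi+\tfrac12\sum_{k\ge1}F_k^2\Psi\Big](Y)\,dt+\sum_{k\ge1}F_k\Psi(Y)\,dW^k .\tag{2.8}$$

PROOF OF THEOREM 2.1. Let $(\eta,v)$ solve (2.7), and put $u=v\circ\eta^{-1}$. This process is adapted, tangent, continuous in $C^1$ and locally bounded in $C^{1,\alpha}$.

To check incompressibility, take $\Psi_x=\operatorname{tr}(\nabla v\,J)(x)=(\operatorname{div}u)(\eta(x))$. By (2.3), $F_k\Psi_x=-m_k$ for every $x$ and $k\ge0$. By (2.8), the difference $\Psi_x-\Psi_{x'}$ stays equal to zero. Thus $\operatorname{div}u(t)$ is constant in space, and it vanishes because $u(t)$ is tangent.

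Next we verify (2.1). The map $(\eta,q)\mapsto q\circ\eta^{-1}$ is differentiable from $\mathbb G\times C^{1,\alpha}$ to $C^0$, with derivative $(\delta q-\nabla q\,J\,\delta\eta)\circ\eta^{-1}$. Hence the derivative of $u$ along $F_k$ is $w_k-(\sigma_k,\nabla)u$. Applying the same formula to $q=(B_k\circ\eta)v+g_k\circ\eta-w_k\circ\eta$, we see that $\nabla p_k$ has a derivative $\pi_k$ along $F_k$, locally bounded by $Cc_k^2$. As a limit of gradients, $\pi_k$ is orthogonal to $\mathbb H$.

For an arbitrary smooth field $\phi$, the function
$$\Psi=\langle u,\phi\rangle=\int_Dv\cdot\phi(\eta)\,|\det\nabla\eta|\,dx$$
is of class $C^3$. We have $F_0\Psi=\langle w_0-(u,\nabla)u,\phi\rangle$ and, for $k\ge1$,
$$\begin{aligned}F_k\Psi&=\langle w_k-(\sigma_k,\nabla)u,\phi\rangle=\langle u,\phi_k\rangle+\langle g_k-\nabla p_k,\phi\rangle,\\F_k^2\Psi&=\langle w_k-(\sigma_k,\nabla)u,\phi_k\rangle-\langle\pi_k,\phi\rangle .\end{aligned}$$
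Substitute these expressions in (2.8). The resulting identity extends by density to all $\phi\in H^1$. For $\phi\in\mathbb V$ it is (2.1), by (2.4). Uniqueness is Proposition 2.6.

Suppose that $\tau<\infty$ and that $|u(t_n)|_{1,\alpha}$ is bounded along a sequence $t_n\uparrow\tau$. The rough equation started from $(\mathrm{id},u(t_n))$ at time $t_n$ then has a solution on an interval whose length does not depend on $n$. By (2.6), composing this solution with $\eta(t_n)$ continues $Y$ beyond $\tau$, which is impossible.

It remains to prove (2.2), for which we follow [4]. Let $G=\sum_{k\ge1}g_kW^k$, $\omega=\operatorname{curl}u$ and $\tilde\omega=\omega-\operatorname{curl}G$. Testing (2.1) with curls gives, in distributions,
$$\partial_t\tilde\omega+(u,\nabla)\tilde\omega=(\omega,\nabla)u-(u,\nabla)\operatorname{curl}G+\operatorname{curl}(B_0u+g_0).$$
We integrate along the flow of $u$, which preserves $D$, and use $|u|_{1,\alpha}\le C|\omega|_\alpha$. On $\{\tau<\infty\}$, the function $N=2+|u|_{1,\alpha}$ then satisfies
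$$N(t)\le C+C\int_0^t(1+|\nabla u|_\infty)N\,ds\le C+C'\int_0^t(1+|\omega|_\infty)N\log N\,ds,$$
with finite random constants. The last step uses Proposition A.2(b). If the integral in (2.2) were finite, $N$ would be bounded on $[0,\tau)$, a contradiction. □

## 3. Vertex dynamics and blow-up.

3.1. *A closed equation for the velocity gradient.* Place the origin at a vertex $o$, and let $K$ be the open cone spanned by the unit edge vectors $e_1,e_2,e_3$. Let $\mathfrak d$ be the algebra of matrices $A$ with $Ae_j=\lambda_je_j$ for some real $\lambda_j$. Put $\Pi A=A-\frac13(\operatorname{tr}A)I$. Since $e_i\cdot e_j=1/2$ for $i\ne j$,
$$e_i\cdot Ae_j-e_j\cdot Ae_i=\tfrac12(\lambda_j-\lambda_i).\tag{3.1}$$
Thus $\operatorname{rot}A$ determines $\Pi A$ for $A\in\mathfrak d$.

We describe a traceless $A\in\mathfrak d$ by the complex number $z$ such that
$$\lambda_j=-2\operatorname{Re}(ze^{2\pi ij/3}),\qquad j=1,2,3 .$$
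If $A,A'$ have coordinates $z,z'$, then $-\Pi(AA')$ has coordinate $\bar z\bar z'$. The smallest eigenvalue of $A$ is multiple exactly when $z$ belongs to
$$\Gamma=\{z:z^3\in(-\infty,0]\},$$
which is a union of three closed rays. Let $s_k$ and $b_k$ be the coordinates of $S_k=\nabla\sigma_k(o)$ and $G_k=\nabla g_k(o)$, and let $B_k(o)=a_kI$.

PROPOSITION 3.1. *For every classical solution, the coordinate $z(t)$ of $M(t)=\nabla u(t,o)$ satisfies, on $[0,\tau)$,*
$$dz=(\bar z^2+a_0z+b_0)\,dt+\sum_{k\ge1}(\bar s_k\bar z+a_kz+b_k)\circ dW^k .\tag{3.2}$$
*In particular, $\tau\le\zeta$ a.s., where $\zeta$ is the explosion time of* (3.2).

PROOF. Stop when the $C^1$ norm of $u$ reaches $n$. As $r\downarrow0$, the rescalings $r^{-1}f(ry)$ of the fields $f=u$, $(u,\nabla)u$ and $B_0u+g_0$ converge to $My$, $M^2y$ and $(a_0M+G_0)y$, respectively. They are uniformly bounded on bounded subsets of $K$.

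By (2.4), (2.5) and Proposition A.2(c), the rescaling of $\mathcal T_k(u)$ converges in $L_2$, on each bounded subset of $K$, to $N_ky$, where
$$N_k=-\Pi(MS_k)+a_kM+G_k .$$
Its $L_2$ norm on such a set is at most $C_nc_k$.

Choose $\chi\in C_0^\infty(K)$ with $\int\chi=1$, and let $\phi=\operatorname{curl}(\chi m)$ for $m\in\mathbf R^3$. Then
$$\int Ay\cdot\phi(y)\,dy=m\cdot\operatorname{rot}A$$
for every matrix $A$. Use the test field $r^{-4}\phi(x/r)$ in (2.1). The bounds above allow us to let $r\downarrow0$ in all the ordinary and stochastic integrals. The $k$th Itô correction tends to one half of
$$\int N_ky\cdot[(S_ky,\nabla)\phi+a_k\phi]\,dy=m\cdot\operatorname{rot}(-N_kS_k+a_kN_k).$$
All matrices in the limiting identity belong to $\mathfrak d$, and $m$ is arbitrary. By (3.1),
$$dM=\Big[-\Pi(M^2)+a_0M+G_0+\tfrac12\sum_{k\ge1}\big(-\Pi(N_kS_k)+a_kN_k\big)\Big]dt+\sum_{k\ge1}N_k\,dW^k .$$
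This is the Itô form of (3.2). Its coefficients are locally Lipschitz, so its solution is unique up to explosion. Since $M$ is continuous on $[0,\tau)$, we conclude that $\tau\le\zeta$. □

3.2. *Explosion of the vertex diffusion.* Denote the drift of (3.2) by $V_0$ and its noise fields by $V_k$. The generator is $\mathcal L=V_0+\frac12\sum_{k\ge1}V_k^2$. The real span $\mathcal V$ of the $V_k$, $k\ge1$, has dimension at most five. Hence $\sum_{k\ge1} V_k^2$ is also the sum of the squares of a basis of $\mathcal V$.

We may therefore apply the support theorem [25], after a cutoff outside a large disk. It states that the diffusion stays arbitrarily close, with positive probability, to any finite concatenation of bounded trajectories of fields $V_0+V$, $V\in\mathcal V$, with the same initial point.

In polar coordinates $z=re^{i\theta}$, the equation $\dot z=\bar z^2$ reads
$$\dot r=r^2\cos3\theta,\qquad\dot\theta=-r\sin3\theta .\tag{3.3}$$
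In the time $ds=r\,dt$ it becomes $\theta'=-\sin3\theta$, $(\log r)'=\cos3\theta$. Thus every solution starting outside $\Gamma$ explodes in finite time $t$, with $\cos3\theta\to1$.

Put $\Phi(z)=(1-r^{-1/2})\cos3\theta$.

LEMMA 3.2. *There is $R\ge4$ such that, for $|z|\ge R$, the hitting time $\rho$ of the disk $\{r\le R\}$ satisfies*
$$\mathbf E_z(\rho\wedge\zeta)\le2,\qquad\mathbf P_z(\rho<\zeta)\le R^{1/2}(1-\Phi(z)).\tag{3.4}$$

PROOF. For $r\ge4$, the derivative of $\Phi$ along (3.3) is
$$3r(1-r^{-1/2})\sin^23\theta+\tfrac12r^{1/2}\cos^23\theta\ge\tfrac12r^{1/2}.$$
The remaining terms of $\mathcal L\Phi$ are bounded, since $|\nabla^j\Phi|\le Cr^{-j}$ for $j=1,2$. Choose $R$ so that $\mathcal L\Phi\ge1$ for $r\ge R$.

Let $\zeta_n$ be the hitting time of $\{r\ge n\}$, and put $T=t\wedge\rho\wedge\zeta_n$. By Itô's formula,
$$\Phi(z)+\mathbf E_zT\le\mathbf E_z\Phi(z(T))\le1-R^{-1/2}\,\mathbf P_z(\rho\le t\wedge\zeta_n).$$
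Letting $t,n\to\infty$ gives both inequalities. □

Call a closed set $Q$ *explosive* if there are $T,\varepsilon>0$ such that $\mathbf P_z(\zeta\le T)\ge\varepsilon$ for all $z\in Q$. By the strong Markov property, the probability of $n+1$ visits to such a set, at times at least $T$ apart, is at most $(1-\varepsilon)^n$. So the set of times spent in $Q$ is a.s. bounded, and its expected measure is at most $T/\varepsilon$.

Let $U=\{r>R,\ \Phi>1-\frac12R^{-1/2}\}$, and let $\mathcal O$ be the set of points from which $U$ is reached with positive probability.

LEMMA 3.3. (a) *The set $\mathcal O$ is open, and its compact subsets are explosive. If $0\le r_0<R$ and $\{r_0\le r\le R\}\subset\mathcal O$, then $\{r\ge r_0\}$ is explosive.*

(b) *Let $V\in\mathcal V$, and let $e^{tV}$ denote its flow. If $|e^{tV}z|\to\infty$ and $e^{tV}z/|e^{tV}z|\to z_*\notin\Gamma$ as $t\to\infty$, then $z\in\mathcal O$.*

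PROOF. (a) By (3.4), $\mathbf P_z(\zeta\le8)\ge1/4$ on $U$. The probability of entering the open set $U$ before time $T$ is lower semicontinuous in the initial point, by continuous dependence up to the exit from any disk. Hence $\mathcal O$ is open. On a compact subset of $\mathcal O$, this probability is bounded below for a single $T$, so the subset is explosive. The last assertion follows from $\mathbf P_z(\rho\wedge\zeta\le4)\ge1/2$ for $|z|\ge R$.

(b) Rescale space by $|e^{tV}z|$ and time by its inverse. As $t\to\infty$, the trajectory of $V_0$ from $e^{tV}z$ converges to the solution of (3.3) from $z_*$, along which $\cos3\theta\to1$. So, for a fixed large $t$, this trajectory enters $U$, and so do the trajectories from nearby points. For large $L$, the trajectory of $V_0+LV$ from $z$ reaches such a point at time $t/L$. The support theorem completes the proof. □

PROOF OF THEOREM 2.2. The space $\mathcal V$ contains a constant field $b\ne0$, and at least one of $\pm b$ lies outside $\Gamma$. By Lemma 3.3(b), $\mathcal O=\mathbf C$. By Lemma 3.3(a), the whole plane is explosive. The Markov property gives $\mathbf P_z(\zeta>nT)\le(1-\varepsilon)^n$ for all $z$, and $\tau\le\zeta$ by Proposition 3.1. □

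PROOF OF THEOREM 2.3. Here $a_k=b_k=0$ for all $k$. The origin is a fixed point of (3.2), and it is never reached from $z(0)\ne0$. Put
$$\kappa=\sum_k|s_k|^2,\qquad\psi_k=2\theta+\arg s_k .$$
We have $V_k\log r=|s_k|\cos\psi_k$ and $V_k\theta=-|s_k|\sin\psi_k$. Therefore
$$\mathcal L\log r\ge-r+\sum_k|s_k|^2\sin^2\psi_k,\qquad\mathcal Lr\ge-r^2+\tfrac12\kappa r .\tag{3.5}$$

(a) The hypothesis says that $z(0)\notin\Gamma$. If $\kappa=0$, the conclusion follows from (3.3), so let $\kappa>0$.

By (3.5), $\mathcal L(\log r+4r/\kappa)\ge0$ for $0<r\le\kappa/4$. Started at an integer time and stopped on leaving this disk, $\log r+4r/\kappa$ is a local submartingale bounded above, so it has a finite limit. It follows that
$$\mathbf P(\zeta=\infty,\ z(t)\to0)=0.\tag{3.6}$$

On $\{\zeta=\infty\}$, the path a.s. has a finite limit point as $t\to\infty$, by (3.4). By Lemma 3.3(a), it has no limit point in $\mathcal O$. We shall show that its only finite limit point is $0$. Continuity of the path then gives $z(t)\to0$, and (3.6) finishes the proof.

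Each nonzero $V\in\mathcal V$ is a symmetric traceless linear map of the plane. For $z\ne0$, at least one of the curves $e^{\pm tV}z$ tends to infinity in the direction of an eigenline of $V$. If some $V$ has no eigenline containing a ray of $\Gamma$, Lemma 3.3(b) gives $\mathcal O\supset\mathbf C\setminus\{0\}$, as required. This is always the case when $\dim\mathcal V=2$.

In the remaining case, we may relabel the edges so that $\mathcal V$ is spanned by the field $\bar z$. Lemma 3.3(b) then gives $\mathcal O\supset\mathbf C\setminus(-\infty,0]$. With $z=x+iy$ and a real Brownian motion $\beta$ of variance $\kappa$,
$$dx=(x^2-y^2)\,dt+x\circ d\beta,\qquad dy=-2xy\,dt-y\circ d\beta .$$
If $y(0)=0$, then $x(0)>0$, and $x$ remains positive. Otherwise $y$ keeps its sign and
$$d(x|y|)=-|y|(x^2+y^2)\,dt .$$
On $\{\zeta=\infty\}$, the strictly decreasing function $x|y|$ must tend to zero, because the path has a limit point on the real axis. So again $x>0$ at all times. In both cases, the only possible limit point in $(-\infty,0]$ is $0$.

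(b) First let $L=1$. Since $\dim\mathcal V=2$, the sum in (3.5) has a positive lower bound. Also $\mathcal O\supset\mathbf C\setminus\{0\}$, so $\{r\ge r_0\}$ is explosive for each $r_0>0$.

Let $H\ge0$ be smooth away from the origin, equal to $-\log r$ for $r\le1/2$, and equal to zero for $r\ge1$. For suitable $c,r_0>0$,
$$\mathcal LH\le-c+C\,\mathbf 1_{\{r\ge r_0\}} .$$
The expected time spent in $\{r\ge r_0\}$ is bounded uniformly in the initial point. Itô's formula, with localization, gives $\mathbf E_z\zeta\le C(1+H(z))$.

For general $L$, the process $L^{-2}z(L^{-2}t)$ solves the equation with $L=1$ and initial value $L^{-2}z(0)$. Hence
$$\mathbf E\tau\le CL^{-2}\big(1+H(L^{-2}z(0))\big)\le C'L^{-2}\log L.\qquad\square$$

REMARK 3.1. For additive noise with coefficients $\varepsilon g_k$, and with $g_0=0$ and $B_0=0$, the process $\varepsilon^{-2/3}z(\varepsilon^{-2/3}t)$ solves the equation with $\varepsilon=1$. Under the hypothesis of Theorem 2.2, this gives $\mathbf E\tau\le C\varepsilon^{-2/3}$ for all initial data.

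REMARK 3.2. For the linear multiplicative noise considered in [16], $\mathcal V$ contains the field $z$. By Lemma 3.3, every $z(0)\notin\Gamma$ then leads to blow-up with positive probability, whatever the intensity. Thus, in $D$, this noise cannot give almost sure global existence for such data.

## APPENDIX

Here we prove the div–curl estimates used above. The role of edge and vertex exponents in elliptic regularity is classical (see [8]). We use the scaling method of Simon [24], with least squares approximation as in [23].

Write $\mathcal Dw=(\operatorname{div}w,\operatorname{curl}w)$. We need two known results.

(i) In a bounded Lipschitz domain, a family of weakly tangent fields for which $|w|_2+|\mathcal Dw|_2$ is bounded is relatively compact in $L_2$ (see [2]). In $D$, a weakly tangent field with $\mathcal Dw=0$ is a gradient and lies in $\mathbb H$, so it vanishes. Compactness therefore gives $|w|_2\le C|\mathcal Dw|_2$.

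(ii) Let $D(x,r)=\{y\in D:|y-x|<r\}$ and
$$E(w;x,r)=\min_{\ell\text{ affine}}r^{-3/2}\|w-\ell\|_{L_2(D(x,r))} .$$
If $E(w;x,r)\le Nr^{1+\alpha}$ for all $x\in\bar D$ and $r>0$, then $w\in C^{1,\alpha}(\bar D)$ and $|w|_{1,\alpha}\le C(N+|w|_2)$ (Campanato [5]).

The tangent cone $K$ of $D$ at $x\in\bar D$ is the whole space, a half-space, a wedge or a trihedral cone. Put $K(R)=\{y\in K:|y|<R\}$. Tangency in $K$ is defined as in $D$, with square integrability required only on bounded sets. By means of cutoff functions, (i) gives local compactness in $K$.

We say that a matrix $A$ *fits* $w$ at $x$ if the field $Ay$ is tangent in $K$ and $(\operatorname{tr}A,\operatorname{rot}A)=\mathcal Dw(x)$. If $\mathcal Dw$ is continuous and $x$ is not a vertex, such a matrix always exists.

It suffices to check this for a wedge. Let $e$ be the direction of its edge and $n_1,n_2$ its normals. Let $t_1$ be a unit vector orthogonal to $e$ and $n_1$. The tangent fields $(m\cdot y)e$ have curls $m\times e$, which span $e^\perp$. The tangent field $(n_2\cdot y)t_1$ has curl $n_2\times t_1$, a nonzero multiple of $e$, because the dihedral angle is not right. Finally, a multiple of the field $y$ adjusts the divergence.

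LEMMA A.1. *Let $v$ be weakly tangent in a tangent cone $K$, with $\mathcal Dv=0$ and*
$$R^{-3/2}\|v\|_{L_2(K(R))}\le CR^{3/2}\log(2R),\qquad R\ge1 .$$
*Then $v$ is affine. If $K$ is trihedral, then $v=0$.*

PROOF. We have $v=\nabla p$, where $p$ is locally in $H^1$ and is harmonic with zero Neumann data. Expand $p$ in the Neumann eigenfunctions of $K\cap S^2$, and write the eigenvalues as $\gamma(\gamma+1)$, $\gamma\ge0$. Each radial coefficient is a combination of $r^\gamma$ and $r^{-1-\gamma}$. Finite energy at the origin excludes the second power. The growth bound excludes $\gamma>5/2$.

For the whole space and the half-space, the remaining terms are harmonic polynomials of degree at most two.

For the wedge, whose angle is $\vartheta=\arccos(1/3)$, separation of variables gives $\gamma=m\pi/\vartheta+l$, with integers $m,l\ge0$. Since $\vartheta<2\pi/5$, only $m=0$ and $l\le2$ remain. These terms are the harmonic polynomials invariant under rotation about the edge.

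For the trihedral cone, $K\cap S^2$ is the central projection of the opposite face. That face is an equilateral triangle with unit sides, whose first positive Neumann eigenvalue is $16\pi^2/9$ (see [22]). Its points lie at distances $\varrho\in[h,1]$ from the vertex, where $h=\sqrt{2/3}$. The projection has singular values $1/\varrho$ and $h/\varrho^2$. It therefore multiplies the Dirichlet integral by at least $h$, and the area element by at most $h^{-2}$. The first positive eigenvalue of $K\cap S^2$ is thus at least
$$h^3\cdot\frac{16\pi^2}{9}>9>\frac52\cdot\frac72 .$$
Only the constant term of $p$ remains. □

PROPOSITION A.2. *Let $w$ be weakly tangent in $D$, with $\mathcal Dw$ bounded.*

(a) *If $\mathcal Dw\in C^\alpha$ and some matrix fits $w$ at each vertex, then $w\in\mathbb X$ and $|w|_{1,\alpha}\le C|\mathcal Dw|_\alpha$. In particular, this estimate holds for all $w\in\mathbb X$.*

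(b) *If $w\in\mathbb X$, then $|\nabla w|_\infty\le C+C|\mathcal Dw|_\infty\log(2+|w|_{1,\alpha})$.*

(c) *At a vertex $o$, $\|w\|_{L_2(D(o,r))}\le Cr^{5/2}|\mathcal Dw|_\infty$. If $\mathcal Dw$ is continuous at $o$ and $A$ fits $w$ there, then $r^{-1}w(o+ry)\to Ay$ in $L_2(K(R))$ as $r\downarrow0$, for each $R$.*

PROOF. We first show that
$$E(w;x,r)\le Cr^{1+\beta}|\mathcal Dw|_\beta .\tag{A.1}$$
Here either $\beta=0$, with $|\cdot|_0$ meaning $|\cdot|_\infty$, or $\beta=\alpha$ and the hypothesis of (a) holds.

If (A.1) fails, there are fields $w_n$ with $|\mathcal Dw_n|_\beta\le1$ and numbers $\delta_n>0$ such that
$$\Theta_n=\sup_{x\in\bar D,\ r\ge\delta_n}r^{-1-\beta}E(w_n;x,r)\to\infty .$$
Each $\Theta_n$ is finite. Choose $x_n,r_n$ at which half of the supremum is attained. By the $L_2$ bound in (i), $r_n\to0$.

Pass to a subsequence along which the distance from $x_n$ to each face, divided by $r_n$, either stays bounded or tends to infinity. There are at most three faces of the first kind. Move $x_n$ by $O(r_n)$ onto their intersection, and multiply $r_n$ by a large enough fixed constant. We then have
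$$E(w_n;x_n,r_n)\ge c\,\Theta_nr_n^{1+\beta},$$
and $(D-x_n)/r_n$ coincides with a fixed tangent cone $K$ in balls whose radii tend to infinity.

Let $\ell_n$ be the minimizer in $E(w_n;x_n,r_n)$, and put
$$v_n(y)=\frac{(w_n-\ell_n)(x_n+r_ny)}{\Theta_nr_n^{1+\beta}} .$$
In $L_2(K(1))$, the field $v_n$ is orthogonal to all affine fields and has norm at least $c$. By the definition of $\Theta_n$, its best affine approximations on $K(2^j)$ and $K(2^{j+1})$ differ by at most $C2^{j\beta}R$ on $K(R)$, for $R\ge2^j$. Summing over $j$ gives, for each $R\ge1$ and all large $n$,
$$R^{-3/2}\|v_n\|_{L_2(K(R))}\le CR^{1+\beta}\log(2R).\tag{A.2}$$

Let $A_n$ fit $w_n$ at $x_n$ if $\beta=\alpha$, and let $A_n=0$ if $\beta=0$. Define the affine field
$$q_n(y)=\frac{\ell_n(x_n+r_ny)-r_nA_ny}{\Theta_nr_n^{1+\beta}} .$$
On each bounded part of $K$, the field $v_n+q_n$ is weakly tangent to the faces of $K$ for large $n$, and $\mathcal D(v_n+q_n)\to0$ uniformly.

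Let $\mathcal N$ be the space of tangent affine fields with zero divergence and curl. The two properties just stated persist if $q_n$ is replaced by its component in a fixed complement of $\mathcal N$. After this replacement, $q_n$ is bounded. Otherwise, dividing by its norm and using (A.2), we would obtain in the limit a nonzero element of $\mathcal N$ in that complement.

By (i), along a subsequence, $q_n\to q$ and $v_n\to v$ locally in $L_2$. Lemma A.1 shows that $v+q$ is affine. Thus $v$ is affine, nonzero and orthogonal to all affine fields on $K(1)$. This contradiction proves (A.1).

Part (a) follows from (A.1), (i) and (ii). For $w\in\mathbb X$, the matrix $\nabla w(o)$ fits at each vertex $o$.

For (b), let $A_r$ be the gradient of the minimizer in $E(w;x,r)$, $r\le1$. By (A.1) with $\beta=0$, and by (i),
$$|A_r-A_{r/2}|+|A_1|\le C|\mathcal Dw|_\infty .$$
Also $|A_r-\nabla w(x)|\le Cr^\alpha|w|_{1,\alpha}$. Summing over dyadic scales until $r^\alpha\le(2+|w|_{1,\alpha})^{-1}$ proves (b).

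If the bound in (c) fails, there are fields $w_n$ with $|\mathcal Dw_n|_\infty\le1$ and numbers $\delta_n>0$ such that
$$\Theta_n=\max_{r\ge\delta_n}r^{-5/2}\|w_n\|_{L_2(D(o,r))}\to\infty .$$
The maximum is attained at some $r_n$, and $r_n\to0$ by (i). The fields $w_n(o+r_ny)/(\Theta_nr_n)$ have norm one on $K(1)$ and norm at most $R^{5/2}$ on $K(R)$, $R\ge1$. Their divergence and curl tend to zero. By (i), they have a nonzero limit point, which contradicts Lemma A.1.

Finally, this bound and (i) make the family $r^{-1}w(o+ry)$ relatively compact locally in $L_2$ as $r\downarrow0$. If $v$ is a limit point, then $v-Ay$ satisfies the hypotheses of Lemma A.1 in a trihedral cone. Hence $v=Ay$. □
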